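\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bY}{\mathbf Y}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\tU}{\tilde U}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}

\title{All mixed correlation functions of the 2-matrix model\\ as determinants of fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

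\begin{document}
\maketitle

\begin{abstract}
We express every mixed correlation function of the 2-matrix model, with any number of traces of any length, through determinants whose size does not depend on the size $n$ of the matrices. For $k$ pairs of resolvents the size is $k(d+1)$, where $d$ is the degree of the derivative of one potential. That derivative may be rational, and the other potential is arbitrary. The case $k=1$ with two polynomial potentials is a theorem of Berg\`ere and Eynard. The formula is an exact Bethe ansatz at finite $n$, in which the spectral parameters become a Calogero--Moser pair of matrices. We also extend to every $k$ the identity, conjectured by Bertola, between the spectral curve and the loop equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_1,M_2$ be Hermitian matrices of size $n$, distributed with the weight
\begin{equation}
e^{-\Tr(V_1(M_1)+V_2(M_2)+M_1M_2)}\,dM_1\,dM_2 .
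\end{equation}
Traces containing both matrices are called mixed. They count random surfaces carrying an Ising model whose spin changes along the boundary. They depend on the relative position of the eigenvectors of $M_1$ and $M_2$, which makes them hard to compute.

Bertola and Eynard \cite{BEm} wrote the simplest one,
\begin{equation}\label{W1}
W_n(x,y)=1+\Big\langle\Tr\frac1{x-M_1}\,\frac1{y-M_2}\Big\rangle ,
\end{equation}
as an $n\times n$ determinant. Eynard and Prats Ferrer \cite{EPF} treated all products of traces containing $k$ resolvents of each matrix. Their answer is again an $n\times n$ determinant, whose entries are commuting $k!\times k!$ matrices.

For polynomial potentials of degrees $d_1+1$ and $d_2+1$, Berg\`ere and Eynard \cite{BE} reduced (\ref{W1}) to a determinant of size $\min(d_1,d_2)+1$, and deduced Bertola's conjecture on the spectral curve. They left open the case of longer traces and of several traces. They also asked for an explanation of the Bethe ansatz that Eynard and Orantin \cite{EO1} had found at large $n$. Later work includes a recursion for the formal $1/n$ expansion of all mixed traces \cite{EO2}, and expressions for the angular integrals as sums of Dunkl kernels over permutations of the $n$ eigenvalues \cite{DM}. To our knowledge, no exact formula of size independent of $n$ was available for $k\ge2$.

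We give such a formula here. The reduction in \cite{BE} rests on the relation $[x-Q,y-P^t]=1$ between the recursion matrices of the bi-orthogonal polynomials. Our observation is that it survives when $x,y$ are replaced by $k\times k$ matrices $X,Y$ such that $[X,Y]+1$ has rank one. Moreover, these pairs are exactly what is needed for the higher correlation functions. The reason is that the commuting matrices of \cite{EPF} are Wilson's Baker function \cite{Wi} evaluated on Gaudin Hamiltonians, by an identity of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}.

\subsection{Plan}

\begin{itemize}
\item Section 2 fixes the notations and recalls the angular integral of \cite{EPF}.
\item Section 3 attaches a function $W_n(X,Y)$ to each Calogero--Moser pair.
\item Section 4 defines the kernels and the window at matrix arguments.
\item Section 5 contains the formulae for the mixed correlation functions.
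\item Section 6 applies them to the spectral curve, and section 7 gives examples.
\item The longer proofs are in the appendices.
\end{itemize}

\subsection{Main results}

\begin{itemize}
\item The correlation functions with $k$ pairs of resolvents are indexed by two permutations $\pi,\pi'$. For generic spectral parameters, Theorem \ref{thBethe} gives
\begin{equation}
\langle F_{\pi,\pi'}\rangle=\sum_{\beta=1}^{k!}\zeta_\beta(\pi)\,\zeta_\beta(\pi')\,W_n(X,Y_\beta).
\end{equation}
The vectors $\zeta_\beta$ and the pairs $(X,Y_\beta)$ depend neither on $n$ nor on the potentials.

\item Theorem \ref{thW} computes each term as a determinant of size $k(d+1)$:
\begin{equation}
W_n(X,Y)=\gamma_n^{2k}\det K\,\det J\,
\det\big(1-\tU(1-\Psi K^{-1}\Phi)\,U(1-\hat\Psi J^{-1}\hat\Phi)\big).
\end{equation}
Here $K$ and $J$ are the two Christoffel--Darboux kernels at $(X,Y)$, and $d$ is the degree of the rational function $V_2'$. No regularity of $V_1$ is needed.

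\item Theorem \ref{thE} evaluates $\det(Y-\cD_n(X))$, where $\cD_n$ is the Lax matrix of the bi-orthogonal polynomials, as an expectation value. For $k=1$ it gives back Bertola's identity.
\end{itemize}

\section{Definitions and notations}

\subsection{The measure}

We work with
\begin{equation}
d\mu(x,y)=e^{-xy}\,d\nu(x)\,e^{-V_2(y)}dy .
\end{equation}
Here $\nu$ is any complex measure, and $y$ runs over a contour $\tilde\gamma$. The function $V_2'=\tau/\sigma$ is rational, of degree $d=\max(\deg\sigma,\deg\tau)$. We assume that $d\mu/\sigma(y)$ has finite absolute moments, and that integration by parts in $y$ produces no boundary term. Hard edges are added in Remark \ref{remhard}. An integral with no measure indicated is taken against $d\mu$.

We say that \emph{both potentials are semiclassical} if $d\nu=e^{-V_1(x)}dx$ is of the same kind, with $V_1'=\tau_1/\sigma_1$ of degree $d_1$, and $d\mu/(\sigma_1\sigma)$ has finite absolute moments. We then write $d_2=d$. Polynomial potentials are the main example.

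The spectral parameters $x_i$ and $y_j$ always lie outside the closed supports of the measures in $x$ and $y$ respectively, and away from the poles of the potentials.

\subsection{Bi-orthogonal polynomials}

Fix $n\ge1$. As in \cite{BE}, we assume that the monic polynomials with $\int p_i(x)q_j(y)=h_i\delta_{ij}$, $h_i\ne0$, exist. Only degrees up to $n$ are needed, except where higher ones are named. Put
\begin{equation}
\psi_m=\frac{p_m}{\sqrt{h_m}},\qquad \phi_m=\frac{q_m}{\sqrt{h_m}},\qquad
\gamma_m=\frac{\sqrt{h_m}}{\sqrt{h_{m-1}}},\qquad
x\psi_m=\sum_{j\le m+1}Q_{mj}\psi_j ,
\end{equation}
so that $Q_{m,m+1}=\gamma_{m+1}$. Unlike \cite{BE}, we include no exponential factor in $\psi_m,\phi_m$. Those factors cancel in the final formulae.

For a function $f$ of $n$ pairs $(\xi_l,\eta_l)$, define
\begin{equation}
\E f=\frac1{n!}\int f\;\det[\psi_{i-1}(\xi_l)]\,\det[\phi_{j-1}(\eta_l)]\prod_{l=1}^n d\mu(\xi_l,\eta_l).
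\end{equation}
Then $\E1=1$.

\subsection{Mixed traces}

Fix $k\geq1$ and parameters $x_1,\dots,x_k,y_1,\dots,y_k$. For $\pi,\pi'\in\Sigma_k$ set, following \cite{EPF},
\begin{equation}
F_{\pi,\pi'}=\prod_{(i_1\dots i_r)}\Big(\delta_{r,1}+\Tr\prod_{s=1}^r\frac1{x_{i_s}-M_1}\,\frac1{y_{\pi(i_s)}-M_2}\Big),
\end{equation}
where the outer product runs over the cycles of $\pi'^{-1}\pi$. These functions form a $k!\times k!$ matrix $\bF$. Their expansions at infinity generate every product of traces of words in $M_1,M_2$.

The expectation $\langle\cdot\rangle$ is defined by setting $M_1=\xi$ and $M_2=\Omega\eta\Omega^\dagger$, with $\xi,\eta$ diagonal. One integrates first over $\Omega\in U(n)$ with the weight $e^{-\Tr M_1M_2}$, then against $\Delta(\xi)^2\Delta(\eta)^2\prod_l d\nu(\xi_l)e^{-V_2(\eta_l)}d\eta_l$, and normalizes. For real eigenvalues this is the Hermitian model.

We use the following result \cite[sections 4 and 5]{EPF}. The matrices
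\begin{equation}
\cM(x,y)_{\pi,\rho}=\prod_{i=1}^k\Big(\delta_{\pi(i),\rho(i)}+\frac1{(x_i-x)(y_{\pi(i)}-y)}\Big)
\end{equation}
commute for different $(x,y)$, and
\begin{equation}
\int_{U(n)}\!\!d\Omega\;\bF\,e^{-\Tr\xi\Omega\eta\Omega^\dagger}
=\frac{c_n}{\Delta(\xi)\Delta(\eta)}\sum_{\omega\in\Sigma_n}(-1)^\omega\prod_{l=1}^n e^{-\xi_l\eta_{\omega(l)}}\cM(\xi_l,\eta_{\omega(l)}),
\end{equation}
where $c_n$ is the constant in the Harish-Chandra--Itzykson--Zuber formula. This is stated in \cite{EPF} for large $x_i,y_j$. It extends by analyticity to all $x_i,y_j$ away from the eigenvalues. Integrating over the eigenvalues gives, for any symmetric function $f$ of the $\xi_l$ and of the $\eta_l$,
\begin{equation}\label{EPF}
\langle f\,\bF\rangle=\E\Big[f\prod_{l=1}^n\cM(\xi_l,\eta_l)\Big].
\end{equation}

\section{Calogero--Moser pairs}

\subsection{The function $W_n(X,Y)$}

A Calogero--Moser pair consists of $k\times k$ matrices $X,Y$ such that
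\begin{equation}\label{CM}
[X,Y]+1=wv^t
\end{equation}
for some vectors $v,w\in\C^k$. The eigenvalues of $X$ and $Y$ are subject to the same restrictions as the $x_i$ and $y_j$. We write $a=X-x$ and $b=Y-y$. Since $1+ab=ba+wv^t$, Wilson's function \cite{Wi} has two forms:
\begin{equation}\label{chi}
\chi(x,y):=1+v^ta^{-1}b^{-1}w=\det(1+a^{-1}b^{-1}).
\end{equation}
We define
\begin{equation}\label{defW}
W_n(X,Y):=\E\prod_{l=1}^n\chi(\xi_l,\eta_l)=\det_{0\le i,j<n}\int\psi_i\,\chi\,\phi_j .
\end{equation}
The second equality is Andr\'eief's identity. For $k=1$ this is the determinant of \cite{BEm} for (\ref{W1}).

\subsection{Gaudin Hamiltonians}

Let $\omega\in\Sigma_k$ act on $\C^{k!}$ by the matrix $(\delta_{\rho,\pi\omega})_{\pi,\rho}$. Write $s_{ij}$ for the transpositions, and let $\by_i$ be the diagonal matrix with entries $y_{\pi(i)}$. For distinct $x_i$, the Gaudin Hamiltonians
\begin{equation}
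H_i=\by_i+\sum_{j\ne i}\frac{s_{ij}}{x_i-x_j}
\end{equation}
are symmetric, and it is classical that they commute (see \cite{MTV1}). Define
\begin{equation}\label{XY}
X=\operatorname{diag}(x_1,\dots,x_k),\qquad \bY_{ii}=H_i,\qquad \bY_{ij}=\frac1{x_i-x_j}\quad(i\ne j).
\end{equation}
The entries of $\bY$ lie in the commutative algebra $\mathcal G$ generated by the $H_i$. The pair $(X,\bY)$ satisfies (\ref{CM}) with $v=w=(1,\dots,1)^t$. Determinants involving $\bY$ are taken over $\mathcal G$, so their values are $k!\times k!$ matrices.

\begin{proposition}\label{propG}
For the pair $(X,\bY)$ one has $\chi(x,y)=\cM(x,y)$ and $\det(y-\bY)=\prod_j(y-y_j)$. For generic $y_1,\dots,y_k$, the $H_i$ have a joint eigenbasis $\zeta_1,\dots,\zeta_{k!}$ with $\zeta_\beta^t\zeta_{\beta'}=\delta_{\beta\beta'}$.
\end{proposition}

Up to signs and notation, the two identities are due to \cite{MTV1,MTV2}. Appendix A gives a direct proof in our conventions.

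We denote by $Y_\beta$ the numerical matrix obtained from $\bY$ by replacing each $H_i$ with its eigenvalue on $\zeta_\beta$. Then $(X,Y_\beta)$ is a Calogero--Moser pair with spectra $\{x_i\}$ and $\{y_j\}$.

\section{Kernels and windows}

In this section $(X,Y)$ is any numerical Calogero--Moser pair.

\subsection{The operators $A$ and $B$}

Let $\cQ_m$ be the space of $\C^k$-valued polynomials in $y$ of degree at most $m$, with $\cQ_{-1}=0$. For a $\C^k$-valued function $u(y)$ put
\begin{equation}
u_m=\int\psi_m(x)\,u(y),\qquad \Pi_mu=\sum_{j\le m}\phi_j\,u_j,\qquad \Pi^{m+1}=1-\Pi_m .
\end{equation}
Thus $\Pi_m$ is a projector onto $\cQ_m$. We write operators on $\cQ_m$ as block matrices in the basis $\phi_j$. Define
\begin{equation}
A=X+V_2'(y)-\partial_y,\qquad B=Y-y .
\end{equation}
Integration by parts in $y$, and (\ref{CM}), give the two relations on which the proofs rest:
\begin{equation}\label{key}
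\int f(x)\,Au=\int f(x)\,(X-x)\,u,\qquad\quad AB-BA=wv^t .
\end{equation}
Here $f$ may be matrix valued, and $u$ is rational with poles only at eigenvalues of $Y$.

\subsection{Kernels}

For a scalar rational function $f$ and $c\in\C^k$, put $\ev(f(y)c)=f(Y)c$, and extend $\ev$ linearly. Note that $\ev B=0$. Define
\begin{equation}
\begin{aligned}
\Psi c&=\sum_{m\le n}\phi_m(y)\,\psi_m(X)c, &\qquad \Phi g&=\ev g\quad(g\in\cQ_n),\\
\hat\Psi c&=\Pi^{n-1}(b^{-1}c), & \hat\Phi u&=\int a^{-1}u .
\end{aligned}
\end{equation}
In terms of the Cauchy transforms $\hat\phi_m(X)=\int a^{-1}\phi_m$ and $\hat\psi_m(Y)=\int\psi_mb^{-1}$, the kernels are the $k\times k$ matrices
\begin{equation}
\begin{aligned}
K&=\Phi\Psi=\sum_{m\le n}\phi_m(Y)\psi_m(X),\\
J&=\hat\Phi\hat\Psi=\int a^{-1}b^{-1}-\sum_{m\le n-2}\hat\phi_m(X)\hat\psi_m(Y).
\end{aligned}
\end{equation}
Suppose $X$ and $Y$ have simple spectra, with spectral projectors $E_i$ and $\tilde E_j$. Then $K=\sum K_{n+1}(x_i,y_j)\tilde E_jE_i$ and $J=\sum J_{n-1}(x_i,y_j)E_i\tilde E_j$, where $K_{n+1}$ and $J_{n-1}$ are the scalar kernels of \cite{BE} without their exponential factors. So no new special function appears.

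\subsection{The window and the matrices $U$, $\tU$}

The window is the space
\begin{equation}
\cS_n=\Pi^{n-1}\big(\sigma(y)^{-1}\cQ_{n+d-1}\big).
\end{equation}
The kernel of $\Pi^{n-1}$ is $\cQ_{n-2}$, which lies in $\sigma^{-1}\cQ_{n+d-1}$. Hence
\begin{equation}
\dim\cS_n=k(n+d)-k(n-1)=k(d+1).
\end{equation}
For polynomial $V_2$, the window is spanned by $\phi_{n-1},\dots,\phi_{n+d-1}$ with coefficients in $\C^k$.

Write $f[Y,y]=(Y-y)^{-1}(f(Y)-f(y))$, and similarly $f[X,x]$. Define $\tU:\cQ_n\to\cS_n$ by
\begin{equation}\label{tU}
\tU g=-\frac{X+V_2'(Y)}{\gamma_n}\,g_n\,\phi_{n-1}-\Pi^{n-1}\big(V_2'[Y,y]\,g\big).
\end{equation}
It takes values in $\cS_n$ because $\sigma(y)V_2'[Y,y]$ is a polynomial of degree less than $d$.

For functions $u$ with $\Pi_{n-2}u=0$, define $Uu\in\cQ_n$ by
\begin{equation}\label{U1}
(Uu)_m=-\int\psi_m[X,x]\,(Y-y)\,u,\qquad 0\le m\le n .
\end{equation}
When both potentials are semiclassical, we may use instead
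\begin{equation}\label{U2}
(Uu)_m=-\delta_{m,n}\frac{Y+V_1'(X)}{\gamma_n}\,u_{n-1}-\int\psi_m\,V_1'[X,x]\,u .
\end{equation}
For $k=1$ and polynomial potentials, (\ref{U2}) and (\ref{tU}) are the matrices $U_n$ and $\tU_n^t$ of \cite{BE}.

\begin{lemma}\label{lemU}
Let $g\in\cQ_{n-1}$ and $\Pi_{n-2}u=0$. With either definition of $U$,
\begin{equation}
\tU Bg=\Pi^{n-1}Ag,\qquad\quad \Pi_{n-1}AUu=\Pi_{n-1}Bu .
\end{equation}
\end{lemma}

\begin{proof}
We have $(Bg)_n=-\gamma_ng_{n-1}$ and $g_{n-1}\phi_{n-1}=\Pi^{n-1}g$. Therefore $\tU Bg=\Pi^{n-1}(X+V_2'(y))g$. This equals $\Pi^{n-1}Ag$, because $\partial_yg\in\cQ_{n-2}$.

For $G\in\cQ_n$ and $m<n$, (\ref{key}) gives $(AG)_m=XG_m-\sum_jQ_{mj}G_j$. With (\ref{U1}), the second identity follows from $(x\psi_m)[X,x]=X\psi_m[X,x]+\psi_m(x)$. With (\ref{U2}), we get
\[
(AUu)_m=\delta_{m,n-1}(Y+V_1'(X))u_{n-1}-\int\psi_m\,(V_1'(X)-V_1'(x))\,u .
\]
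Now $u_m=\delta_{m,n-1}u_{n-1}$. Integration by parts in $x$ gives $\int\psi_mV_1'(x)u=\int(\psi_m'-y\psi_m)u=-\int y\psi_mu$. So the right-hand side is $(Bu)_m$.
\end{proof}

\section{Mixed correlation functions}

\subsection{Formula for $W_n(X,Y)$}

\begin{theorem}\label{thW}
For every $n\ge1$ and every Calogero--Moser pair,
\begin{equation}\label{main}
\boxed{\;W_n(X,Y)=\gamma_n^{2k}\,\det\begin{pmatrix}
1-\tU U&-\tU U\hat\Psi&-\tU\Psi\\
\hat\Phi&J&0\\
\Phi U&\Phi U\hat\Psi&K
\end{pmatrix}\;}
\end{equation}
where the matrix acts on $\cS_n\oplus\C^k\oplus\C^k$. If $K$ and $J$ are invertible, this is a determinant of size $k(d+1)$:
\begin{equation}\label{main2}
W_n(X,Y)=\gamma_n^{2k}\det K\,\det J\;
\det_{\cS_n}\big(1-\tU(1-\Psi K^{-1}\Phi)\,U(1-\hat\Psi J^{-1}\hat\Phi)\big).
\end{equation}
\end{theorem}

The proof is in appendix B.

If both potentials are semiclassical, we may exchange their roles, replacing $(X,Y,v,w)$ by $(Y^t,X^t,w,v)$. The size is then $k(\min(d_1,d_2)+1)$. For $k=1$ and polynomial potentials, (\ref{main2}) is Theorem 7.1 of \cite{BE}.

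The entries of (\ref{main}) involve only kernels and polynomials of degree close to $n$. Indeed, suppose first that $V_2$ is a polynomial. By (\ref{tU}), $\tU g$ then depends only on $g_{n-d},\dots,g_n$.
\begin{itemize}
\item If $V_1$ is also a polynomial, (\ref{U2}) depends only on $u_{n-1},\dots,u_{n+d_1-1}$, and takes values in the span of $\phi_{n-d_1},\dots,\phi_n$. Apart from $K$ and $J$, the entries are then polynomials in $X$, $Y$, the recursion coefficients, and $\psi_m(X)$, $\hat\phi_m(X)$, $\phi_m(Y)$, $\hat\psi_m(Y)$, with $|m-n|$ bounded independently of $n$.
\item For arbitrary $\nu$, the entries containing $U$ are single integrals (\ref{U1}) of these polynomials or of the kernel $K_{n+1}$.
\end{itemize}
If $V_2'$ has poles, $\tU g$ also depends on the Taylor coefficients of $g$ at the poles. This brings in $K_{n+1}$ and its derivatives at those points.

\begin{remark}\label{remhard}
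Suppose $\tilde\gamma$ has hard edges, that is, endpoints $c$ at which $V_2$ is regular. Let $\delta_c$ be the Dirac mass, so that $\int f\delta_c=\int f(x,c)e^{-xc-V_2(c)}d\nu(x)$. In $A$ and in $V_2'[Y,y]$, replace $V_2'(y)$ by $V_2'(y)+\sum_c\pm\delta_c$, with $+$ at a final point and $-$ at an initial point. Leave $V_2'(Y)$ unchanged, and adjoin $\Pi^{n-1}\delta_c\,\C^k$ to $\cS_n$. Then (\ref{key}), Lemma \ref{lemU} and appendix B hold without change. So each hard edge adds $1$ to $d$, and the semiclassical weights with hard edges (cf.\ \cite{Be}) are covered under our integrability assumption.

Since (\ref{key}) is linear in $d\mu$, Theorem \ref{thW} also holds for the linear combinations of products of contours used in \cite{BE}.
\end{remark}

\subsection{The Bethe ansatz at finite $n$}

\begin{theorem}\label{thBethe}
Let $k,n\ge1$, let the $x_i$ be distinct, and let $(X,\bY)$ be the pair (\ref{XY}). Then
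\begin{equation}\label{allF}
\boxed{\;\langle\bF\rangle=W_n(X,\bY)\;}
\end{equation}
where the right-hand side is the determinant (\ref{main}) computed over $\mathcal G$. For generic $y_j$ this reads
\begin{equation}\label{Bethe}
\langle F_{\pi,\pi'}\rangle=\sum_{\beta=1}^{k!}\zeta_\beta(\pi)\,\zeta_\beta(\pi')\,W_n(X,Y_\beta).
\end{equation}
\end{theorem}

\begin{proof}
Take generic $y_j$. By Proposition \ref{propG}, $\zeta_\beta$ is an eigenvector of every $\cM(x,y)$, and its eigenvalue is the function $\chi(x,y)$ of the pair $(X,Y_\beta)$. By (\ref{EPF}) and (\ref{defW}), $\langle\bF\rangle\zeta_\beta=W_n(X,Y_\beta)\zeta_\beta$. This proves (\ref{Bethe}) and, with Theorem \ref{thW}, also (\ref{allF}).

Since $\det(y-\bY)=\prod_j(y-y_j)$, holomorphic functions of $\bY$ are defined by Cauchy integrals around the $y_j$, and are continuous in the $y_j$. So both sides of (\ref{allF}) are continuous, and the genericity assumption can be dropped.
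\end{proof}

Formula (\ref{allF}) does not require diagonalizing anything. For distinct $y_j$ one simply has $f(\bY)=\sum_jf(y_j)\prod_{l\ne j}\frac{\bY-y_l}{y_j-y_l}$. The left-hand side is holomorphic in the $x_i$, so coinciding $x_i$ are obtained as limits.

\begin{remark}
Scale a generic $(y_1,\dots,y_k)$ to infinity. The $\zeta_\beta$ then tend to the basis vectors, labelled by permutations $\pi$, and $Y_\beta$ is to leading order $\operatorname{diag}(y_{\pi(i)})$. For diagonal $X$ and $Y$, the right-hand side of (\ref{main}) is the product of $k$ two-point functions. This accounts for the shape of the large $n$ formula of \cite{EO1}, a sum over $\pi$ of $\prod_iW(x_i,y_{\pi(i)})$ with universal coefficients. We do not prove any large $n$ limit here.
\end{remark}

\section{Application: the spectral curve}

Assume that both potentials are semiclassical, without hard edges, and take $U$ from (\ref{U2}). Define
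\begin{equation}
\cE_n(X,Y)=(-\gamma_n^2)^k\det_{\cS_n}(1-\tU U).
\end{equation}
When $\cE_n\neq0$, a Schur complement in (\ref{main}) writes $W_n$ as $\cE_n$ times a determinant of size $2k$.

For polynomial potentials, let $\cD_n(x)$ be the Lax matrix of \cite{BEH,BE}. It is the polynomial matrix of size $d_2+1$ in the differential system satisfied by $e^{-V_1}(\psi_{n-d_2},\dots,\psi_n)^t$. Let $\tilde t$ be the leading coefficient of $V_2'$.

\begin{theorem}\label{thE}
For every $n\geq 1$ and every Calogero--Moser pair,
\begin{multline}\label{loop}
\cE_n(X,Y)=\E\bigg[\det\Big(Y+V_1'(X)-\sum_l\frac1{X-\xi_l}\Big)\\
\times\det\Big(X+V_2'(Y)-\sum_l\frac1{Y-\eta_l}\Big)\prod_l\chi(\xi_l,\eta_l)\bigg].
\end{multline}
Suppose that the potentials are polynomials with $d_1,d_2\ge1$, that all bi-orthogonal polynomials exist, and that $n>d_2$. Then $\cE_n(X,Y)=\tilde t^{\,k}\det(Y-\cD_n(X))$, and
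\begin{equation}\label{Bertola}
\boxed{\begin{aligned}
\tilde t^{\,k}\det\big(\bY-\cD_n(X)\big)=\Big\langle&\det\Big(\bY+V_1'(X)-\Tr\frac1{X-M_1}\Big)\\
&\times\det\Big(X+V_2'(\bY)-\Tr\frac1{\bY-M_2}\Big)\,\bF\Big\rangle
\end{aligned}}
\end{equation}
where $\Tr$ acts only on the $n$-dimensional space.
\end{theorem}

The proof is in appendix C.

For $k=1$, take the polynomial part of (\ref{Bertola}) at large $x$ and $y$. The product $(y+V_1'(x))(x+V_2'(y))$ times the mixed trace gives the trace below, plus $n$. Each of the two resolvent traces contributes $-n$. Hence
\begin{equation}
\cE_n(x,y)=(V_1'(x)+y)(V_2'(y)+x)+\big\langle\Tr V_1'[x,M_1]\,V_2'[y,M_2]\big\rangle-n .
\end{equation}
This is Bertola's identity, proved in \cite[Theorem 8.3]{BE}.

\section{Examples}

\subsection{Four resolvents}

Take $k=2$, and put $\kappa=(x_1-x_2)(y_1-y_2)$ and $r=\sqrt{\kappa^2+4}$. Then
\[
H_{1},H_2=\frac{y_1+y_2}2\pm\frac1{x_1-x_2}\begin{pmatrix}\kappa/2&1\\1&-\kappa/2\end{pmatrix}.
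\]
The two Bethe states give
\[
Y_\pm=\frac{y_1+y_2}2+\frac1{x_1-x_2}\begin{pmatrix}\pm r/2&1\\-1&\mp r/2\end{pmatrix}.
\]
Write $W_\pm=W_n(X,Y_\pm)$. Each is a determinant (\ref{main2}) of size $2(d+1)$, and
\begin{align}
\Big\langle\Tr\frac1{x_1-M_1}\frac1{y_1-M_2}\frac1{x_2-M_1}\frac1{y_2-M_2}\Big\rangle&=\frac{W_+-W_-}r,\\
\Big\langle\prod_{i=1}^2\Big(1+\Tr\frac1{x_i-M_1}\frac1{y_i-M_2}\Big)\Big\rangle&=\frac{W_++W_-}2+\kappa\,\frac{W_+-W_-}{2r}.
\end{align}

\subsection{Gaussian potentials}

Let $V_1'=tx$, $V_2'=\tilde ty$, $\delta=1-t\tilde t$ and $n\geq2$. Then $\gamma_n^2=n/\delta$. In the basis $\phi_{n-1},\phi_n$,
\[
U=-\begin{pmatrix}t&0\\(Y+tX)/\gamma_n&t\end{pmatrix},\qquad
\tU=-\begin{pmatrix}\tilde t&(X+\tilde tY)/\gamma_n\\0&\tilde t\end{pmatrix}.
\]
All mixed correlation functions of order $k$ are therefore given by determinants of size $2k$, and
\begin{equation}
\cE_n(X,Y)=\det\big((X+\tilde tY)(Y+tX)-n\delta\big).
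\end{equation}

\section{Conclusion}

The reduction to a determinant of fixed size, known for the two-point function, holds for all mixed correlation functions as soon as one potential is semiclassical. The dependence on $n$ and on the potentials is carried by the usual kernels and windows. The combinatorics of the traces is carried by the Gaudin model, at the price of $k!$ Bethe states.

Two questions are not treated here. One is the insertion of large $n$ asymptotics into (\ref{main}). The other is the extension to a chain of matrices, with traces that mix non-adjacent matrices.

\appendix

\section{Proof of Proposition \ref{propG}}

For $S\subset\{1,\dots,k\}$ put
\[
f_S(x)=\prod_{i\in S}\frac1{x_i-x},\quad
c_i(S)=\prod_{j\in S\setminus i}\frac1{x_j-x_i},\quad
G_S=\prod_{i\in S}\frac1{\by_i-y}\sum_{\omega\in\Sigma_S}\omega .
\]
Expanding the product that defines $\cM$, and then using partial fractions in $x$, gives
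\begin{equation}\label{Mexp}
\cM=\sum_Sf_S(x)G_S=1+\sum_i\frac{r_i}{x_i-x},\qquad r_i=\sum_{S\ni i}c_i(S)G_S .
\end{equation}
To prove $\cM=\chi$, it suffices to show that $(\bY-y)r=(1,\dots,1)^t$.

For $i\in S$, the coset decomposition of $\Sigma_S$ gives
\[
(\by_i-y)G_S=G_{S\setminus i}\Big(1+\sum_{j\in S\setminus i}s_{ij}\Big).
\]
Also $G_Ts_{ij}=s_{ij}G_{(T\setminus j)\cup i}$ for $j\in T$, $i\notin T$. Hence
\[
(\by_i-y)r_i=\sum_{T\not\ni i}c_i(T)G_T-\sum_{j\ne i}\frac{s_{ij}}{x_i-x_j}\sum_{S\ni i,\ S\not\ni j}c_i(S)G_S .
\]
Since $s_{ij}G_S=G_S$ when $i,j\in S$, it follows that
\begin{equation}\label{A1}
(H_i-y)r_i=\sum_{S\not\ni i}c_i(S)G_S+\sum_{S\ni i}c_i(S)G_S\sum_{j\in S\setminus i}\frac1{x_i-x_j}.
\end{equation}
On the other hand,
\begin{equation}\label{A2}
\sum_{j\ne i}\frac{r_j}{x_i-x_j}=-\sum_{S\neq\emptyset}G_S\sum_{j\in S\setminus i}\frac{c_j(S)}{x_j-x_i}.
\end{equation}
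The inner sum is the constant term in the Laurent expansion of $f_S$ at $x=x_i$. It equals $c_i(S)$ if $i\notin S$, and $c_i(S)\sum_{j\in S\setminus i}(x_i-x_j)^{-1}$ if $i\in S$. So in the sum of (\ref{A1}) and (\ref{A2}) only $G_\emptyset=1$ survives, as required.

Next, compare the coefficients of $1/x$ at infinity in (\ref{Mexp}) and in the determinant (\ref{chi}). This gives $\operatorname{tr}(\bY-y)^{-1}=\sum_j(y_j-y)^{-1}$. Newton's identities then give the characteristic polynomial of $\bY$.

Finally, choose $\lambda_i$ and $y_j^0$ such that the $k!$ numbers $\sum_i\lambda_iy^0_{\pi(i)}$ are distinct. If $y_j=sy_j^0$ with $s$ large, then $\sum_i\lambda_iH_i$ has simple spectrum. Its discriminant is thus a nonzero polynomial in the $y_j$. A symmetric matrix with simple spectrum has an eigenbasis that is orthonormal for the bilinear form, and this basis diagonalizes every $H_i$. \qed

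\section{Proof of Theorem \ref{thW}}

The outline, which is to invert a truncated product of resolvents and then use the commutation relation, follows \cite[appendix D]{BE}.

For $m\le n$ define
\[
\begin{aligned}
\sa_m&:\cQ_m\to\C^k\oplus\cQ_{m-1}, &\quad g&\mapsto\Big(\int g,\ \Pi_{m-1}Ag\Big),\\
\mathsf b_m&:\C^k\oplus\cQ_{m-1}\to\cQ_m, & (c,g)&\mapsto c+Bg .
\end{aligned}
\]
Both are block triangular, with scalar diagonal blocks $\sqrt{h_0},-\gamma_1,\dots,-\gamma_m$. Hence
\begin{equation}\label{detab}
\det\sa_m\,\det\mathsf b_m=h_m^k .
\end{equation}
We also have $\sa_n\Psi c=(c,0)$ and $\Phi\,\mathsf b_n(c,g)=c$.

\medskip\noindent\textbf{Step 1.}
Let $\Xi$ be the operator on $\cQ_{n-1}$ with blocks $\Xi_{ij}=\int\psi_i\,a^{-1}b^{-1}\phi_j$. By (\ref{defW}) and Sylvester's identity,
\[
W_n=\det(1+v^t\Xi w)=\det_{\cQ_{n-1}}(1+\Xi wv^t).
\]
Multiplying $\Xi$ on the left by $\sa_{n-1}$ replaces the functions $\psi_i$ by $1$ and $a\psi_i$, $i\le n-2$. Multiplying on the right by $\mathsf b_{n-1}$ replaces the $\phi_j$ by $1$ and $b\phi_j$, $j\le n-2$. Thus
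\[
N:=\sa_{n-1}\,\Xi\,\mathsf b_{n-1}=\begin{pmatrix}\int a^{-1}b^{-1}&\hat\phi\\ \hat\psi&1\end{pmatrix},
\]
where $\hat\phi$ is the row $(\hat\phi_j(X))_{j\le n-2}$ and $\hat\psi$ is the column $(\hat\psi_i(Y))_{i\le n-2}$. In particular $\det N=\det J$. If $J$ is invertible, then
\[
N^{-1}=\begin{pmatrix}0&0\\0&1\end{pmatrix}+\begin{pmatrix}1\\-\hat\psi\end{pmatrix}J^{-1}\begin{pmatrix}1&-\hat\phi\end{pmatrix}.
\]
We compute, using (\ref{key}) in the second line,
\[
\begin{aligned}
\mathsf b_{n-1}(c,-\hat\psi c)&=c-B\Pi_{n-2}b^{-1}c=B\hat\Psi c,\\
(1\ \ {-\hat\phi})\,\sa_{n-1}g&=\int g-\hat\Phi\Pi_{n-2}Ag=\hat\Phi\Pi^{n-1}Ag .
\end{aligned}
\]
The first line shows in particular that $B\hat\Psi$ takes values in $\cQ_{n-1}$. We obtain
\[
\Xi^{-1}=B\Pi_{n-2}A+B\hat\Psi\,J^{-1}\,\hat\Phi\Pi^{n-1}A .
\]
Now $W_n=\det\Xi\,\det(\Xi^{-1}+wv^t)$, and (\ref{detab}) gives
\begin{equation}\label{B1}
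W_n=h_{n-1}^{-k}\det\begin{pmatrix}B\Pi_{n-2}A+wv^t&B\hat\Psi\\-\hat\Phi\Pi^{n-1}A&J\end{pmatrix}.
\end{equation}
If $J$ is singular, add $\epsilon$ to the corner block of $N$. On the right of (\ref{B1}) this only changes $J$ into $J+\epsilon$. Letting $\epsilon\to0$ proves (\ref{B1}) in general.

\medskip\noindent\textbf{Step 2.}
Apply $\Pi_{n-1}$ to the relation $AB=BA+wv^t$ on $\cQ_{n-1}$, and use Lemma \ref{lemU}:
\[
B\Pi_{n-2}A+wv^t=\Pi_{n-1}AB-\Pi_{n-1}B\,\Pi^{n-1}A=\Pi_{n-1}A\,(1-U\tU)\,B .
\]
This is the only place where (\ref{CM}) enters. The same lemma gives $B\hat\Psi=\Pi_{n-1}AU\hat\Psi$, and $\Pi^{n-1}A=\tU B$ on $\cQ_{n-1}$.

Consider the determinant on $\cQ_n\oplus\C^k\oplus\C^k$
\[
D=\det\begin{pmatrix}1-U\tU&U\hat\Psi&\Psi\\-\hat\Phi\tU&J&0\\-\Phi&0&0\end{pmatrix}.
\]
Multiply its first block row by $\sa_n$ and its first block column by $\mathsf b_n$. This multiplies $D$ by $h_n^k$. The last block column becomes $(1,0,0,0)^t$, and the last block row becomes $(-1,0,0,0)$. By the three identities just obtained, the complementary minor is the determinant in (\ref{B1}). Hence $W_n=\gamma_n^{2k}D$.

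\medskip\noindent\textbf{Step 3.}
Consider the operator on $\cQ_n\oplus\cS_n\oplus\C^k\oplus\C^k$
\[
\begin{pmatrix}1&U&U\hat\Psi&\Psi\\ \tU&1&0&0\\0&\hat\Phi&J&0\\-\Phi&0&0&0\end{pmatrix}.
\]
Eliminating its second diagonal block gives $D$. Eliminating its first diagonal block gives the determinant in (\ref{main}). This proves (\ref{main}). Eliminating $J$ and then $K$ in (\ref{main}) gives (\ref{main2}). \qed

\section{Proof of Theorem \ref{thE}}

For $(c,g,c')\in\C^k\oplus\cQ_{n-1}\oplus\C^k$, put $z=g+b^{-1}c$. Define an endomorphism $T=(T_1,T_2,T_3)$ of that space by
\[
\begin{aligned}
T_1&=\ev(wv^tg)+(X+V_2'(Y))\,c,\\
(T_2)_i&=\int\psi_i\,(1+a^{-1}b^{-1}wv^t)\,z+\psi_i(X)\,c',\qquad 0\le i<n,\\
T_3&=\int a^{-1}wv^t(1+a^{-1}b^{-1}wv^t)\,z+(Y+V_1'(X))\,c' .
\end{aligned}
\]
We prove (\ref{loop}) by computing $\det T$ in two ways.

\subsection{$\det T$ as an expectation value}

The map $T$ is the identity on the subspace $c=c'=0$, $v^tg=0$. So we may compute $\det T$ on the quotient, whose coordinates are $c$, the scalar polynomial $v^tg$, and $c'$. Since $v^t(1+a^{-1}b^{-1}wv^t)=\chi v^t$, the matrix of $T$ on the quotient is
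\[
\begin{pmatrix}1&0&0\\0&\psi_i(x)&v^t\psi_i(X)\\0&a^{-1}w&Y+V_1'(X)\end{pmatrix}
\begin{pmatrix}X+V_2'(Y)&\phi_j(Y)w&0\\v^tb^{-1}&\phi_j(y)&0\\0&0&1\end{pmatrix},
\]
where the middle index $(x,y)$ is integrated against $\chi\,d\mu$.

Apply the Cauchy--Binet formula. A nonzero term must use the first $k$ and the last $k$ intermediate indices, and so it has exactly $n$ integration points. Thus
\begin{multline*}
\det T=\frac1{n!}\int\prod_l\chi\,d\mu(\xi_l,\eta_l)\;
\det\begin{pmatrix}\psi_i(\xi_l)&v^t\psi_i(X)\\(X-\xi_l)^{-1}w&Y+V_1'(X)\end{pmatrix}\\
\times\det\begin{pmatrix}X+V_2'(Y)&\phi_j(Y)w\\v^t(Y-\eta_l)^{-1}&\phi_j(\eta_l)\end{pmatrix}.
\end{multline*}

Put $\theta(y)=\prod_l(y-\eta_l)$ and $R_l=(Y-\eta_l)^{-1}$, and take the $\eta_l$ distinct (the resulting identity extends by continuity). By Lagrange interpolation, the Schur complement of $[\phi_j(\eta_l)]$ in the last matrix is
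\[
X+V_2'(Y)-\theta(Y)\sum_l\frac{R_l\,wv^tR_l}{\theta'(\eta_l)} .
\]
By (\ref{CM}), $R_lwv^tR_l=[R_l,X]+R_l^2$. Moreover
\[
\sum_l\frac{R_l}{\theta'(\eta_l)}=\theta(Y)^{-1},\qquad
\sum_l\frac{R_l^2}{\theta'(\eta_l)}=\theta'(Y)\,\theta(Y)^{-2}.
\]
So the Schur complement equals
\[
\theta(Y)\Big(X+V_2'(Y)-\sum_lR_l\Big)\theta(Y)^{-1}.
\]
The other determinant is treated in the same way, through the symmetry $(X,Y,v,w)\to(Y^t,X^t,w,v)$. Therefore $\det T$ is the right-hand side of (\ref{loop}).

\subsection{$\det T$ as a determinant on the window}

Put
\[
G=\mathsf b_n(c,g)=Bz,\qquad e=\ev AG,\qquad u=b^{-1}(AG-e).
\]
By (\ref{key}), $AG=BAg+wv^tg+(X+V_2'(y))c$. It follows that $T_1=e$, and that $u-Ag+V_2'[Y,y]c$ belongs to $\cQ_{n-2}$. By Lemma \ref{lemU} and (\ref{tU}),
\begin{equation}\label{C1}
\Pi^{n-1}u=\tU G .
\end{equation}

Write $\equiv$ for equality up to linear functions of $e$. Such terms can be removed by row operations. Since $b^{-1}AG=Az+b^{-1}wv^tz$, (\ref{key}) gives, for any $f(x)$,
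\[
\int f\,(1+a^{-1}b^{-1}wv^t)\,z=\int f\,a^{-1}b^{-1}AG\equiv\int f\,a^{-1}u .
\]
Make the unimodular change of variable $c''=c'+\hat\Phi u$. Then
\[
\sa_{n-1}T_2\equiv(c'',\Pi_{n-2}u).
\]

For $T_3$ we use three identities:
\[
a^{-1}wv^ta^{-1}=Ya^{-1}-a^{-1}Y+a^{-2},\quad
\int a^{-2}u=\int a^{-1}(V_1'(x)+y)u,\quad
\int a^{-1}bu\equiv\int G .
\]
They follow respectively from (\ref{CM}), from integration by parts in $x$, and from (\ref{key}). They give
\[
T_3\equiv(Y+V_1'(X))\,c''-\int G-\int V_1'[X,x]\,u .
\]
Further row operations remove the term in $c''$ and replace $u$ by $\Pi^{n-1}u$. By (\ref{C1}) and by (\ref{U2}) with $m=0$, the last row becomes $-\lambda$, where
\[
\lambda=\int(1-U\tU)G .
\]
Let $D'$ be the determinant of the map $G\mapsto(\lambda,e,\Pi_{n-2}u)$. The map $(G,c'')\mapsto(e,c'',\Pi_{n-2}u,-\lambda)$ has determinant $(-1)^kD'$. Hence
\[
\det\sa_{n-1}\,\det T=(-1)^k\det\mathsf b_n\;D' .
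\]

On the other hand, Lemma \ref{lemU} and (\ref{C1}) give
\[
\Pi_{n-1}A(1-U\tU)G=\Pi_{n-1}(AG-B\Pi^{n-1}u)=e+B\Pi_{n-2}u .
\]
That is, $\sa_n(1-U\tU)G=\big(\lambda,\mathsf b_{n-1}(e,\Pi_{n-2}u)\big)$. Hence
\[
\det\sa_n\,\det(1-U\tU)=\det\mathsf b_{n-1}\;D' .
\]
With (\ref{detab}) and Sylvester's identity, we conclude that $\det T=(-\gamma_n^2)^k\det(1-\tU U)$. This proves (\ref{loop}).

\subsection{The Lax matrix}

Let the potentials be polynomials. Restrict $\tU$ and $U$ to maps between the windows $[n-d_2,n]$ and $[n-1,n+d_2-1]$, and denote the basis vectors by $\be_m$. Let $A_n=[\Pi_{n-1},Q]$ be the Christoffel--Darboux matrix. It is constant, and $\be_{n-1}^tA_n=\gamma_n\be_n^t$. For scalar $x,y$, Theorems 8.1 and 8.2 of \cite{BE} state that
\[
y-\cD_n(x)=(\tU^{-1}-U)A_n,\qquad
\tilde t\det(y-\cD_n(x))=-\gamma_n^2\det(1-\tU U).
\]
In particular $\tilde t\det A_n=-\gamma_n^2\det\tU$.

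The first identity can be written $\tU\Lambda=A_n$, with $\Lambda=y-\cD_n(x)+UA_n$. By (\ref{U2}) and (\ref{tU}), these matrices have the form
\[
\Lambda=y(1-\be_n\be_n^t)+\Lambda_0(x),\qquad
\tU=\tU_0(y)-\frac x{\gamma_n}\be_{n-1}\be_n^t .
\]
Since $\be_n^t(1-\be_n\be_n^t)=0$, no factor $x$ stands to the left of a factor $y$ in the product $\tU\Lambda$. The polynomial identity $\tU\Lambda=A_n$ therefore remains true for non-commuting $X$ and $Y$. This means that
\[
\tU\,(Y-\cD_n(X))=(1-\tU U)A_n .
\]
The matrix $\tU$ is block triangular, with constant scalar diagonal blocks. So $\det\tU$ and $\det A_n$ are the $k$-th powers of their scalar values. Hence $\tilde t^{\,k}\det(Y-\cD_n(X))=\cE_n(X,Y)$.

Finally, apply (\ref{loop}) to each pair $(X,Y_\beta)$, and use Proposition \ref{propG} and (\ref{EPF}). This gives (\ref{Bertola}) for generic $y_j$. The general case follows by continuity. \qed

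\end{document}
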